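\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BX}{\mathbf{X}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vep}{\varepsilon}
\newcommand{\SaS}{S$\alpha$S}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}

\title{Strong mixing of stationary symmetric $\alpha$-stable processes,\\
and the critical mixing rate for long memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We decide whether a strongly mixing stationary symmetric $\alpha$-stable
process, $0<\alpha<2$, can have long memory, in the sense of being
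generated by a conservative flow. If the strong mixing coefficients
satisfy $\sum a(n)/n<\infty$, then the process is a mixed moving average.
The condition is sharp: at every sufficiently regular rate for which the
series diverges, there is a $\rho$-mixing stable process generated by a
conservative flow. There are also absolutely regular processes generated
by conservative flows. With no assumption on the rate, strong mixing
forces the partial maxima to grow regularly with index $1/\alpha$ and to
converge to the extremal Fr\'echet process. The stable process built from
the visits of a recurrent Markov chain to a state is strongly mixing if
and only if the return time has a slowly varying tail.
\end{abstract}

\section{Introduction}\label{sec:intro}

The strong mixing condition of Rosenblatt \cite{rosenblatt} is one of the
oldest ways of saying that a stationary sequence $\BX=(X_n,\,n\in\bbz)$
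has short memory. It requires that
\begin{equation}\label{e:a}
a(n)=\sup\bigl\{|P(A\cap B)-P(A)P(B)|:\ A\in\sigma(X_k,\,k\le0),\
B\in\sigma(X_k,\,k\ge n)\bigr\}
\end{equation}
tend to zero. Two stronger conditions in common use are $\rho$-mixing and
absolute regularity; see Bradley \cite{bradley}. For Gaussian sequences
all three have been translated into statements about the structure of the
process. Kolmogorov and Rozanov \cite{kolmogorov:rozanov} showed that
strong mixing and $\rho$-mixing coincide, and Helson and Sarason
\cite{helson:sarason} described the corresponding spectral densities.
These densities may be unbounded. However, by a theorem of Ibragimov, the
spectral density is continuous as soon as
\begin{equation}\label{e:log.rate}
\sum_{n=1}^\infty\frac{a(n)}{n}<\infty;
\end{equation}
see Ibragimov and Rozanov \cite{ibragimov:rozanov}, where absolute
regularity is characterized as well.

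This paper concerns stationary symmetric $\alpha$-stable (\SaS) sequences
with $0<\alpha<2$. Such a sequence can be written as
\begin{equation}\label{e:integral}
X_n=\int_E f_n\,dM,\qquad n\in\bbz,
\end{equation}
with $M$ a \SaS\ random measure whose control measure $\mu$ is
$\sigma$-finite, and $f_n\in L^\alpha(\mu)$; see Samorodnitsky and Taqqu
\cite{samorodnitsky:taqqu}. We always assume that $X_0$ is not identically
zero. The role of the spectral measure is now played by a nonsingular
flow. Rosi\'nski \cite{rosinski} proved that, for any choice of the
representation \eqref{e:integral}, the process is generated by a
\emph{dissipative} flow if and only if
\begin{equation}\label{e:dissipative}
\sum_{n\in\bbz}|f_n|^\alpha<\infty\qquad\mu\mbox{-a.e.},
\end{equation}
and by a \emph{conservative} flow if and only if this sum is infinite at
almost every point where it is not zero. He also proved that
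\eqref{e:dissipative} holds exactly when $\BX$ is a \emph{mixed moving
average} in the sense of Surgailis \textit{et al}.\ \cite{surgailis}. This
means that it has a representation with $E=E'\times\bbz$, with $\mu$ the
product of a measure on $E'$ and the counting measure, and with
$f_n(e,k)=f(e,k+n)$.

Samorodnitsky \cite{samorodnitsky:2004} proposed this dichotomy as the
boundary between short and long memory. He showed that the partial maxima
$M_n=\max_{1\le k\le n}|X_k|$ grow like $n^{1/\alpha}$ in the dissipative
case, while $n^{-1/\alpha}M_n\to0$ in probability in the conservative
case. Stable sequences thus come with two notions of short memory, strong
mixing and dissipativity. Both are discussed in Samorodnitsky
\cite{samorodnitsky:2006}. Does the first imply the second?

For mixing in the ergodic-theoretical sense the situation is understood.
Criteria were given by Maruyama \cite{maruyama} and Gross \cite{gross},
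and mixing stable processes that are not mixed moving averages were
constructed by Gross and Robertson \cite{gross:robertson} and by
Rosi\'nski and Samorodnitsky \cite{rosinski:samorodnitsky}. That kind of
mixing can be read off the two-dimensional distributions, whereas
\eqref{e:a} involves the whole past and the whole future. Outside the
stable class, strongly mixing sequences with unusually small maxima have
been known since Denzel and O'Brien \cite{denzel:obrien}. For the related
max-infinitely divisible processes, Dombry and Eyi-Minko
\cite{dombry:eyiminko} gave sufficient conditions for absolute regularity,
which make it unlikely that a single Poisson point contributes to both the
past and the future. Under a conservative flow, every Poisson point acts
infinitely often in both. We know of no earlier result on the above
question in either direction, although we cannot point to a place where it
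has been formally posed.

We show that the answer depends on the rate of mixing, and that the
dividing line is \eqref{e:log.rate}. Under this condition every stationary
\SaS\ sequence is a mixed moving average. In the other direction, let
$\vep(n)$ be a nonincreasing sequence such that $n\vep(n)$ is
nondecreasing and $\sum\vep(n)/n=\infty$. We construct a \SaS\ sequence,
generated by a conservative flow, whose $\rho$-mixing coefficients are at
most $\vep(n)$. For a suitable choice of $\vep$ the same sequence is
absolutely regular. Therefore, none of the three mixing conditions
excludes long memory by itself. The critical rate is determined for strong
mixing and for $\rho$-mixing; for absolute regularity we do not determine
it.

Strong mixing does, however, limit the length of the memory. We prove that
the natural scale of the maxima,
\begin{equation}\label{e:bn}
b_n=\biggl(\int_E\max_{1\le k\le n}|f_k|^\alpha\,d\mu\biggr)^{1/\alpha},
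\end{equation}
can then differ from $n^{1/\alpha}$ only by a slowly varying factor, and
that the maxima normalized by $b_n$ have the same functional limit as in
the i.i.d.\ case.

Section~\ref{sec:notions} recalls the mixing coefficients and contains two
estimates for Poisson random measures. In Section~\ref{sec:necessary} we
derive the consequences of strong mixing for the flow and for the maxima.
The strongly mixing processes with long memory are constructed in
Section~\ref{sec:examples}, which ends with a criterion for the processes
driven by Markov chains.

\section{Mixing coefficients and Poisson random measures}
\label{sec:notions}

We begin with the measures of dependence used below; the reference is
Bradley \cite{bradley}. For two $\sigma$-fields $\cA$ and $\cB$, let
$\rho(\cA,\cB)$ be the supremum of the correlations between
$U\in L^2(\cA)$ and $V\in L^2(\cB)$, and let
\begin{align*}
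\beta(\cA,\cB)&=\sup\frac12\sum_{i,j}|P(A_i\cap B_j)-P(A_i)P(B_j)|,\\
\cI(\cA,\cB)&=\sup\sum_{i,j}P(A_i\cap B_j)
\log\frac{P(A_i\cap B_j)}{P(A_i)P(B_j)},
\end{align*}
where $(A_i)$ and $(B_j)$ range over finite partitions in $\cA$ and $\cB$.
We use the same notation for random elements. Then $\beta$ is the total
variation distance between the joint law and the product of the marginals,
and $\cI$ is the mutual information. Pinsker's inequality gives
$\beta\le\cI^{1/2}$.

For the two $\sigma$-fields in \eqref{e:a} we write $\rho(n)$ and
$\beta(n)$. The sequence is \emph{$\rho$-mixing} if $\rho(n)\to0$ and
\emph{absolutely regular} if $\beta(n)\to0$. Both coefficients dominate
$a(n)$. If $U$ and $V$ take values in $[0,1]$ and are measurable with
respect to these two $\sigma$-fields, then
$|\operatorname{Cov}(U,V)|\le a(n)$.

Next, we describe the Poisson representation of \eqref{e:integral}. Put
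$C_\alpha=(\int_0^\infty t^{-\alpha}\sin t\,dt)^{-1}$, and let $N$ be a
Poisson random measure on $(\bbr\setminus\{0\})\times E$ with mean measure
\[
\nu(dv,de)=\tfrac12\alpha C_\alpha|v|^{-1-\alpha}\,dv\,\mu(de).
\]
Each point $(v,e)$ carries the sequence $x=(x_n)$, where $x_n=vf_n(e)$. We
write $N(G)$ and $\nu(G)$ for the integrals of a function $G$, and we
realize the process as
\[
X_n=\lim_{\delta\downarrow0}N\bigl(x_n\one_{\{|x_n|>\delta\}}\bigr)
\qquad\mbox{in probability}.
\]
Away from the origin, the finite-dimensional distributions of $x$ under
$\nu$ are the L\'evy measures of the subvectors of $\BX$. Consequently, if
$G\ge0$ is a measurable function on $\bbr^\bbz$ with $G(0)=0$, then
$\nu(G(x))$ does not change when $x$ is shifted. Moreover,
\begin{equation}\label{e:homogeneous}
\nu\bigl(G(x/\lambda)\bigr)=\lambda^{-\alpha}\nu\bigl(G(x)\bigr),
\qquad\lambda>0.
\end{equation}
Throughout, $C$ denotes a finite constant whose value may change.

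A large value of a stable random variable is usually due to one Poisson
point. This principle was used for the partial maxima by Samorodnitsky
\cite{samorodnitsky:2004} and, in functional form, by Owada and
Samorodnitsky \cite{owada:samorodnitsky}. We need a version with a
polynomial error.

\begin{proposition}\label{p:one.jump}
Let $\chi:\bbr\to[0,1]$ be a Lipschitz function vanishing on $[-1,1]$.
There is a constant $C$ such that, for all $\lambda\ge1$,
\[
E\bigl|\chi(X_0/\lambda)-N\bigl(\chi(x_0/\lambda)\bigr)\bigr|
\le C\lambda^{-5\alpha/4}.
\]
\end{proposition}

\begin{proof}
Set $\kappa=\lambda^{-\alpha}$ and $\delta=\kappa^{1/8}\le1$. Let $J$ be
the number of points with $|x_0|/\lambda>\delta$, and let $Y$ be the
contribution of the remaining points to $X_0/\lambda$. These random
variables are independent, $J$ is Poisson, and
\[
EJ\le C\kappa\delta^{-\alpha}\le C\kappa^{3/4},\qquad
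EY^2\le C\kappa,\qquad
EY^4\le C(\kappa\delta^{4-\alpha}+\kappa^2)\le C\kappa^{5/4}.
\]
The absolute value in the statement is at most $\one_{\{|Y|>1\}}$ when
$J=0$, at most $C|Y|$ when $J=1$, and at most $J\le J(J-1)$ when $J\ge2$.
Its expectation is, therefore, bounded by
$EY^4+C\,EJ\,E|Y|+(EJ)^2\le C\kappa^{5/4}$.
\end{proof}

The second estimate bounds the dependence between two partial observations
of a Poisson random measure. For the rest of this section, $N$ is any
Poisson random measure with a $\sigma$-finite mean measure $\nu$ on a
space $S$. For $i=1,2$, let $\pi_i$ be a measurable map defined on a
measurable subset $S_i$ of $S$, and assume that
$\nu_i=\nu\circ\pi_i^{-1}$ is $\sigma$-finite. Put $N_i=N\circ\pi_i^{-1}$,
and define a contraction $K:L^2(\nu_2)\to L^2(\nu_1)$ by
\[
\langle\varphi,K\psi\rangle
=\int_{S_1\cap S_2}(\varphi\circ\pi_1)(\psi\circ\pi_2)\,d\nu.
\]
If the image of $\nu|_{S_1\cap S_2}$ under $(\pi_1,\pi_2)$ has a density
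with respect to $\nu_1\times\nu_2$, then the Hilbert--Schmidt norm
$\|K\|_\HS$ is the $L^2$ norm of that density.

The next statement follows from the Fock space structure of Poisson
functionals; see Last and Penrose \cite{last:penrose}. Part (a) is closely
related to the formula of Chang and Chen \cite{chang:chen} for the maximal
correlation between the components of a L\'evy process.

\begin{proposition}\label{p:fock}
\textup{(a)} $\rho(N_1,N_2)\le\|K\|$.

\textup{(b)} If $\|K\|_\HS^2\le1/2$, then $\cI(N_1,N_2)\le2\|K\|_\HS^2$.
\end{proposition}

\begin{proof}
For $\varphi$ with values in $(-1,0]$, vanishing off a set of finite
$\nu_i$-measure, let
\[
e_i(\varphi)=\exp\bigl\{N_i\bigl(\log(1+\varphi)\bigr)-\nu_i(\varphi)\bigr\}.
\]
These random variables have mean one and span a dense subspace of
$L^2(\sigma(N_i))$; see \cite{last:penrose}. The Laplace functional of $N$
gives
\[
E\,e_i(\varphi)e_i(\varphi')=e^{\langle\varphi,\varphi'\rangle},\qquad
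E\,e_1(\varphi)e_2(\psi)=e^{\langle\varphi,K\psi\rangle}.
\]
By the first identity, the map
$e_i(\varphi)\mapsto(\varphi^{\otimes j}/\sqrt{j!})_{j\ge0}$ extends to an
isometry of $L^2(\sigma(N_i))$ into
$\bigoplus_{j\ge0}L^2(\nu_i)^{\otimes j}$, whose component of order zero
is the mean. By the second, the covariance between the two spaces becomes
the bilinear form of the operator $\bigoplus_{j\ge1}K^{\otimes j}$. This
operator has norm $\|K\|$, which proves (a).

Under the assumption of (b), its squared Hilbert--Schmidt norm is
$\sum_{j\ge1}\|K\|_\HS^{2j}\le2\|K\|_\HS^2$. The normalized indicators of
the cells of a partition are orthonormal, so
\[
\sum_{i,j}\frac{(P(A_i\cap B_j)-P(A_i)P(B_j))^2}{P(A_i)P(B_j)}
\le2\|K\|_\HS^2.
\]
Since $\log t\le t-1$, the left-hand side dominates the sum in the
definition of $\cI$.
\end{proof}

\section{The flow and the maxima of a strongly mixing process}
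\label{sec:necessary}

In this section $\BX$ is an arbitrary stationary \SaS\ sequence. We will
measure the extent to which the large values produced by one Poisson point
cluster. Fix $\chi(y)=\min(1,(|y|-1)_+)$ and let
$m=\nu(\chi(x_0))\in(0,\infty)$. For $I\subset\bbz$ and $0<\theta\le1$,
define
\[
S_I=\sum_{k\in I}\chi(x_k),\qquad
\Phi(I)=\nu\bigl(1-e^{-\theta S_I}\bigr).
\]
The set function $\Phi$ is monotone, subadditive and shift invariant, and
$\Phi(I)\le\theta m|I|$. We write $S_n$ and $\Phi_n$ when
$I=\{1,\ldots,n\}$, and put
\[
D_n(\theta)=\frac{\Phi_n}{\theta mn}\in(0,1].
\]
Informally, $D_n(\theta)$ is the proportion of the large values in a
window of length $n$ that belong to clusters of size less than $1/\theta$.
The next proposition shows that, under strong mixing, this proportion
changes little when the window is doubled. The comparison of two separated
blocks goes back to Loynes \cite{loynes}. The special feature of the
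stable case is that, by \eqref{e:homogeneous}, the same clusters can be
observed at whichever level suits the length of the window.

\begin{proposition}\label{p:doubling}
\textup{(a)} There is a constant $C_0$ such that, for all $n\ge1$ and
$0<\theta\le1$,
\begin{equation}\label{e:doubling}
\frac{D_{2n}(\theta)}{D_n(\theta)}\ge
1-4a\bigl(\lceil\sqrt n\,\rceil\bigr)
-C_0(\theta n)^{-1/4}D_n(\theta)^{-5/4}.
\end{equation}

\textup{(b)} If $\BX$ is strongly mixing, then $D_n(t/n)\to1$ as
$n\to\infty$, for every $t>0$.
\end{proposition}

\begin{proof}
Let $0<\kappa\le1$ and $\lambda=\kappa^{-1/\alpha}$. For a finite set $I$,
Proposition~\ref{p:one.jump}, the Laplace functional of $N$ and
\eqref{e:homogeneous} give
\[
\Bigl|E\exp\Bigl\{-\theta\sum_{k\in I}\chi(X_k/\lambda)\Bigr\}
-e^{-\kappa\Phi(I)}\Bigr|\le C\theta|I|\kappa^{5/4}.
\]
Let $I$ and $J$ be intervals of $n$ integers each, with
$\min J-\max I\ge g\ge1$. Applying this bound to $I$, $J$ and $I\cup J$,
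we obtain
\begin{equation}\label{e:two.blocks}
e^{-2\kappa\Phi_n}\kappa\bigl(2\Phi_n-\Phi(I\cup J)\bigr)
\le e^{-\kappa\Phi(I\cup J)}-e^{-2\kappa\Phi_n}
\le a(g)+C\theta n\kappa^{5/4},
\end{equation}
where the first inequality is the convexity of the exponential.

We prove (a). If $\Phi_n<1$, then
$(\theta n)^{-1/4}D_n(\theta)^{-5/4}\ge m^{1/4}$, and \eqref{e:doubling}
is trivial provided that $C_0\ge m^{-1/4}$. If $\Phi_n\ge1$, take
$\kappa=1/\Phi_n$, $g=\lceil\sqrt n\,\rceil$, $I=\{1,\ldots,n\}$ and
$J=I+n+g$. Since $\Phi(I\cup J)\le\Phi_{2n}+\theta mg$, it follows from
\eqref{e:two.blocks} that
\[
1-\frac{\Phi_{2n}}{2\Phi_n}
\le\frac{e^2}{2}\,a(g)+C\theta n\,\Phi_n^{-5/4}+\frac{\theta mg}{2\Phi_n}.
\]
Substitute $\Phi_n=\theta mnD_n(\theta)$, and note that $e^2/2<4$ and
$g/n\le2n^{-1/2}\le2(\theta n)^{-1/4}$. This gives \eqref{e:doubling}.

For (b), let $\gamma(k)=\nu(\chi(x_0)\chi(x_k))$. With $\theta=1$ and
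$k\ge1$,
\[
2\Phi_1-\Phi(\{0,k\})
=\nu\bigl((1-e^{-\chi(x_0)})(1-e^{-\chi(x_k)})\bigr)\ge\gamma(k)/4.
\]
Hence \eqref{e:two.blocks}, used with $n=1$, yields
$\limsup_k\gamma(k)\le C\kappa^{1/4}$ for every $\kappa\le1$. Thus
$\gamma(k)\to0$, and so $\nu(S_n^2)=o(n^2)$. The inequality
$1-e^{-s}\ge s-s^2/2$ now shows that
\[
D_n(t/n)\ge1-\frac{t\,\nu(S_n^2)}{2mn^2}\to1.\qedhere
\]
\end{proof}

We can now prove the first main result.

\begin{theorem}\label{t:dissipative}
Let $\BX$ be a stationary \SaS\ sequence, $0<\alpha<2$, whose strong
mixing coefficients satisfy $\sum_n a(n)/n<\infty$. Then $\BX$ is
generated by a dissipative flow. Equivalently, it is a mixed moving
average.
\end{theorem}

\begin{proof}
Since $a(n)$ is nonincreasing, the assumption implies that
$\sum_j a(\lceil2^{j/2}\rceil)<\infty$. Fix $0<\eta<1/6$, and choose $t$
so large that $3C_0t^{-1/4}\sum_{i\ge0}2^{-i/4}<\eta$. By
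Proposition~\ref{p:doubling}(b), we can then choose $j_0$ so that
$\theta=t2^{-j_0}\le1$,
\[
D_{2^{j_0}}(\theta)\ge1-\eta\qquad\mbox{and}\qquad
4\sum_{j\ge j_0}a\bigl(\lceil2^{j/2}\rceil\bigr)<\eta.
\]
If $j\ge j_0$ and $D_{2^j}(\theta)\ge1/2$, then \eqref{e:doubling} gives
\[
D_{2^{j+1}}(\theta)\ge D_{2^j}(\theta)-4a\bigl(\lceil2^{j/2}\rceil\bigr)
-3C_0t^{-1/4}2^{-(j-j_0)/4}.
\]
By induction,
\begin{equation}\label{e:D.lower}
D_{2^j}(\theta)\ge1-3\eta\qquad\mbox{for all }j\ge j_0.
\end{equation}

We deduce that the clusters are finite. The function $h(s)=(1-e^{-s})/s$
decreases from $h(0)=1$ to $h(\infty)=0$, and
\[
D_n(\theta)=\frac1{mn}\sum_{k=1}^n\nu\bigl(\chi(x_k)h(\theta S_n)\bigr).
\]
For $\ell<k\le n-\ell$ we have $S_n\ge S_{[k-\ell,k+\ell]}$. By shift
invariance,
\[
\limsup_{n\to\infty}D_n(\theta)
\le m^{-1}\nu\bigl(\chi(x_0)h(\theta S_{[-\ell,\ell]})\bigr).
\]
Letting $\ell\to\infty$ and using \eqref{e:D.lower}, we find that
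$\nu(\chi(x_0)\one_{\{S_\bbz<\infty\}})\ge(1-3\eta)m$. As $\eta$ is
arbitrary, $S_\bbz<\infty$ holds $\nu$-a.e.\ on $\{|x_0|>1\}$ and,
therefore, on each of the sets $\{|x_k|>1\}$. By Fubini's theorem, for
$\mu$-a.e.\ $e$ there are arbitrarily large $v$ such that
$|f_n(e)|\ge2/v$ for only finitely many $n$. In other words,
\begin{equation}\label{e:vanish}
f_n\to0\quad\mbox{as }|n|\to\infty,\qquad\mu\mbox{-a.e.}
\end{equation}

The passage from \eqref{e:vanish} to \eqref{e:dissipative} is known; see
Dombry and Kabluchko \cite{dombry:kabluchko}. We include the short
argument. Where $(f_n)$ is not identically zero, let $T$ be the smallest
index at which $|f_n|$, or equivalently $|x_n|$, attains its maximum. For
every $j\in\bbz$, shift invariance gives
\begin{align*}
C_\alpha\int_{\{T=j\}}\sum_k|f_k|^\alpha\,d\mu
&=\sum_k\nu(|x_k|>1,\,T=j)\\
&=\sum_k\nu(|x_0|>1,\,T=j-k)=\nu(|x_0|>1)<\infty.
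\end{align*}
This proves \eqref{e:dissipative}.
\end{proof}

When no rate is assumed, Proposition~\ref{p:doubling} still identifies the
behaviour of the maxima. Let $Z_\alpha$ denote the extremal Fr\'echet
process, which has independent max-increments and satisfies
$P(Z_\alpha(t)\le y)=\exp\{-ty^{-\alpha}\}$ for $y>0$. We set $M_0=0$.

\begin{theorem}\label{t:maxima}
Let $\BX$ be a strongly mixing stationary \SaS\ sequence, $0<\alpha<2$.
Then the sequence $(b_n)$ in \eqref{e:bn} is regularly varying with index
$1/\alpha$, and
\[
\bigl(b_n^{-1}M_{\lfloor nt\rfloor},\ t\ge0\bigr)\Rightarrow
\bigl(C_\alpha^{1/\alpha}Z_\alpha(t),\ t\ge0\bigr)
\]
in finite-dimensional distributions and in the $M_1$-topology on
$D[0,\infty)$.
\end{theorem}

\begin{proof}
We first establish a crude lower bound on $b_n$. Choose $t$, and then
$j_0$, so that $\theta=t2^{-j_0}\le1$, $D_{2^{j_0}}(\theta)\ge1/2$ and
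\[
4a\bigl(\lceil2^{j_0/2}\rceil\bigr)+3C_0t^{-1/4}\le1-2^{-1/10}.
\]
If $j\ge j_0$ and $D_{2^j}(\theta)\ge2^{-1-(j-j_0)/10}$, then the last
term in \eqref{e:doubling}, with $n=2^j$, is at most $3C_0t^{-1/4}$. The
same lower bound then holds for $j+1$, and hence for all $j\ge j_0$. Since
$\Phi_n\le\nu(S_n>0)=C_\alpha b_n^\alpha$ and $(b_n)$ is nondecreasing,
there is $c_1>0$ such that
\begin{equation}\label{e:crude}
b_n^\alpha\ge c_1n^{9/10},\qquad n\ge1.
\end{equation}

For a finite set $I$, let $M(I)=\max_{k\in I}|X_k|$ and
$b(I)^\alpha=\int\max_{k\in I}|f_k|^\alpha\,d\mu$. Let $M^*(I)$ be the
largest value of $|x_k|$ over $k\in I$ and over the points of $N$. Then
\[
P\bigl(M^*(I)\le\lambda\bigr)
=\exp\{-C_\alpha b(I)^\alpha\lambda^{-\alpha}\}.
\]
Fix an integer $q$ and $y,\eta>0$. We apply Proposition~\ref{p:one.jump}
to $\chi_\eta(z)=\min(1,(|z|-1)_+/\eta)$ and $\lambda=yb_n$. By
\eqref{e:crude},
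\[
E\sum_{k=1}^{qn}
\bigl|\chi_\eta(X_k/\lambda)-N\bigl(\chi_\eta(x_k/\lambda)\bigr)\bigr|
=O(n^{-1/8}).
\]
Suppose that this sum is less than $1$ and $I\subset[1,qn]$. If either of
$M(I)$ and $M^*(I)$ exceeds $(1+\eta)\lambda$, then the other exceeds
$\lambda$. Since $b(I)^\alpha\le qb_n^\alpha$, and $y$ and $\eta$ are
arbitrary, we conclude that, for every $y>0$,
\begin{equation}\label{e:max.approx}
\sup_{I\subset[1,qn]}\Bigl|P\bigl(M(I)\le yb_n\bigr)
-\exp\bigl\{-C_\alpha y^{-\alpha}b(I)^\alpha/b_n^\alpha\bigr\}\Bigr|\to0.
\end{equation}

Let $g=\lceil\sqrt n\,\rceil$, which is $o(b_n^\alpha)$ by
\eqref{e:crude}. For a fixed integer $k\ge1$, take $I=[1,n]$ and
$J=[n+g+1,n+g+kn]$. Strong mixing and \eqref{e:max.approx} imply that
\[
b(I\cup J)^\alpha=b_n^\alpha+b_{kn}^\alpha+o(b_n^\alpha).
\]
The left-hand side differs from $b_{(k+1)n}^\alpha$ by at most
$gb_1^\alpha$. By induction, $b_{kn}^\alpha/b_n^\alpha\to k$ for every
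$k$. Because $0\le b_{n+1}^\alpha-b_n^\alpha\le b_1^\alpha$ and
$b_n\to\infty$, it follows that
$b_{\lfloor nt\rfloor}^\alpha/b_n^\alpha\to t$ for rational $t>0$.
Monotonicity extends this to all $t>0$, which proves the regular
variation.

Finally, let $0=t_0<t_1<\cdots<t_d$, and consider the maxima over the
blocks $(nt_{i-1},nt_i]$, divided by $b_n$. By \eqref{e:max.approx}, the
$i$th of them has the limiting distribution function
$\exp\{-C_\alpha(t_i-t_{i-1})y^{-\alpha}\}$. Deleting the first $g$
indices of each block has no effect in the limit, since
$gP(|X_0|>yb_n)\to0$ for every $y>0$. By strong mixing, the block maxima
are, therefore, asymptotically independent. This is the convergence of the
finite-dimensional distributions. It implies convergence in the
$M_1$-topology because the paths are nondecreasing; see Chapter~12 of
Whitt \cite{whitt}.
\end{proof}

\section{Strongly mixing processes generated by conservative flows}
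\label{sec:examples}

We now show that Theorem~\ref{t:dissipative} is sharp. The examples are
marked versions of the processes introduced by Rosi\'nski and
Samorodnitsky \cite{rosinski:samorodnitsky}.

Let $\tau$ be a random variable with values in $\{1,2,\ldots\}$, and write
$p(n)=P(\tau=n)$ and $Q(n)=P(\tau\ge n)$. Let $R^0$ be a two-sided renewal
set that contains $0$ and has i.i.d.\ gaps distributed as $\tau$. If
$\tau_1$ is its first positive point, then
\[
\mu_0(\cdot)=E\sum_{k=0}^{\tau_1-1}\one_{\{R^0-k\in\,\cdot\,\}}
\]
is a $\sigma$-finite, shift invariant measure on the subsets $R$ of
$\bbz$. Its restriction to $\{0\in R\}$ is the law of $R^0$. We denote the
renewal sequence by $u(n)=P(n\in R^0)$.

Let $(W_n)$ be i.i.d.\ marks with $0<E|W_0|^\alpha<\infty$, and let $\mu$
be the product of $\mu_0$ and the law of $(W_n)$. Define
\begin{equation}\label{e:model}
X_n=\int\one_{\{n\in R\}}W_n\,dM,\qquad n\in\bbz.
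\end{equation}
This is a stationary \SaS\ sequence. Since $R$ is infinite,
$\sum_{n\in R}|W_n|^\alpha=\infty$ holds $\mu$-a.e., so the sequence is
generated by a conservative flow.

We will choose the law of $\tau$ to match a given rate. Suppose that
\begin{equation}\label{e:rate}
0<\vep(n)\le1,\quad \vep(n)\mbox{ is nonincreasing},\quad
n\vep(n)\mbox{ is nondecreasing},\quad
\sum_{n=1}^\infty\frac{\vep(n)}{n}=\infty.
\end{equation}
With $c=1/60$, put
\begin{equation}\label{e:Q}
H(n)=1+c\sum_{k=1}^{n-1}\frac{\vep(k)}{k},\qquad Q(n)=H(n)^{-1/7}.
\end{equation}
The divergence in \eqref{e:rate} is exactly what makes $Q$ the tail of a
finite random variable. We will use the elementary bound
\begin{equation}\label{e:H}
H(n)\le H(j)+\frac{n-j}{j}\le\frac nj\,H(j),\qquad1\le j\le n.
\end{equation}

\begin{proposition}\label{p:renewal}
Under \eqref{e:rate} and \eqref{e:Q},
\[
u(n)\le18c\,\frac{\vep(n)}{n}\,Q(n)^2,\qquad n\ge1.
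\]
\end{proposition}

\begin{proof}
By the mean value theorem, $p(j)\le(c/7)Q(j)^8\vep(j)/j$. Let
$n/k\le j\le n$. Then $\vep(j)/j\le k^2\vep(n)/n$ by \eqref{e:rate}, and
$Q(j)^8\le k^2Q(n)^8$ by \eqref{e:H}. If $k$ gaps add up to $n$, then one
of them lies in $[n/k,n]$, and the others are less than $n$ and determine
it. Therefore,
\[
u(n)\le\sum_{k\ge1}k\bigl(1-Q(n)\bigr)^{k-1}\max_{n/k\le j\le n}p(j)
\le\frac c7\,\frac{\vep(n)}{n}\,Q(n)^8
\sum_{k\ge1}k^5\bigl(1-Q(n)\bigr)^{k-1}.
\]
The last sum is at most $120\,Q(n)^{-6}$.
\end{proof}

\begin{theorem}\label{t:examples}
Let $0<\alpha<2$, let $(\vep(n))$ satisfy \eqref{e:rate}, and let $\BX$ be
given by \eqref{e:model} and \eqref{e:Q}. Then $\BX$ is a stationary
\SaS\ sequence generated by a conservative flow, and the following
statements hold.

\textup{(a)} For any law of the marks, $a(n)\le\rho(n)\le\vep(n)$ for all
$n\ge1$.

\textup{(b)} Let $W_n=e^{\zeta_n}\xi_n$, where the $\zeta_n$ and $\xi_n$
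are independent standard normal random variables. If
$\sum_k\vep(k)^2k^{-1}\log k<\infty$, then $\BX$ is absolutely regular,
and
\[
\beta(n)\le C\biggl(\sum_{k\ge n}\frac{\vep(k)^2\log k}{k}\biggr)^{1/2}.
\]
In particular, taking $\vep(n)=1/(\log n\,\log\log n)$ for large $n$ gives
$\beta(n)=O((\log\log n)^{-1/2})$.
\end{theorem}

\begin{remark}\label{rk:idea}
The two parts need different arguments. The maximal correlation stays
small even if the observers of the past and of the future see each Poisson
point separately, together with its amplitude $v$. For absolute regularity
this is far too much information, because the two observers would then
hold the same list of amplitudes. In part (b) we cut each trajectory into
finite pieces and withhold the links between them. The marks prevent any
one piece from revealing $v$ accurately.
\end{remark}

\begin{proof}[Proof of Theorem \ref{t:examples}]
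We start with part (a). Let $\pi_1$ record $v$, the set
$R\cap(-\infty,0]$ and the marks on that set. Let $\pi_2$ record $v$, the
set $R\cap[n,\infty)$ and the marks on it. Then $(X_k,\,k\le0)$ and
$(X_k,\,k\ge n)$ are functions of $N_1$ and $N_2$, respectively. By
Proposition~\ref{p:fock}(a), it is enough to show that $\|K\|\le\vep(n)$.

Let $-A$ be the last point of $R$ in $(-\infty,0]$, and $B$ the first
point of $R$ in $[n,\infty)$. For $i\ge0$ and $j\ge n$,
\[
\mu_0(A=i)=Q(i+1),\qquad\mu_0(B=j)=Q(j-n+1),\qquad
\mu_0(A=i,B=j)\le u(i+j).
\]
In particular, $\nu_1$ and $\nu_2$ are $\sigma$-finite. Given $(A,B)$, the
two marked sets are independent. The law of the first depends only on $A$,
and that of the second only on $B$. We may, therefore, replace $\varphi$
and $\psi$ in $\langle\varphi,K\psi\rangle$ by their conditional means
given $(v,A)$ and $(v,B)$. The Cauchy--Schwarz inequality in $v$ then
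shows that $\|K\|$ is at most the $\ell^2$ operator norm of the matrix
\[
\frac{\mu_0(A=i,B=j)}{\sqrt{Q(i+1)Q(j-n+1)}}
\le\frac{u(i+j)}{Q(i+j)}\le\frac{18c\,\vep(n)}{i+j},
\qquad i\ge0,\ j\ge n.
\]
Hilbert's inequality gives $\|K\|\le18\pi c\,\vep(n)\le\vep(n)$.

We turn to part (b), where we may assume that $n$ is large. Let
\[
V_k=N\bigl(v^2e^{2\zeta_k}\one_{\{k\in R\}}\bigr),\qquad k\in\bbz.
\]
Each $V_k$ is a positive $\alpha/2$-stable random variable, so
$EV_0^{-1}<\infty$. Integrating out the marks $\xi_k$ in the
characteristic function, we see that $\BX$ has the law of
$(V_k^{1/2}G_k)$, where the $G_k$ are i.i.d.\ standard normal and
independent of $N$. We work with this version. In terms of $y=\log|v|$,
the amplitudes have the intensity $\alpha C_\alpha e^{-\alpha y}\,dy$.

Delete from $R$ its points in $(0,n)$, and call the resulting set $R'$. A
point $b\in R\cap[n,\infty)$ is a \emph{head} if its predecessor in $R'$
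is at most $b/2$. Thus the first point of $R\cap[n,\infty)$ is a head. A
\emph{run} consists of a head and of the points that follow it before the
next head. Given that $b$ is a head, its run is independent of the part of
$R$ that precedes $b$. Let $L_b$ be the number of points in this run.

A run continues past its point $s$ if and only if the next gap is less
than $s$. Hence its points are successively bounded by $b,2b,4b,\ldots$,
and $P(L_b>i)\le\exp\{-iQ(2^ib)\}$. By \eqref{e:H}, $H(2j)\le H(j)+1$, so
that $Q(2^ib)\ge(1+i)^{-1/7}Q(b)$. Summing over $i$, we obtain
\begin{equation}\label{e:run}
EL_b\le\sum_{i\ge0}e^{-Q(b)\sqrt i/2}\le CQ(b)^{-2}.
\end{equation}
In particular, all the runs are finite.

Fix $d=3/\min(\alpha,2-\alpha)$. We call a run with head $b$
\emph{retained} if $y$ belongs to $\Delta_b=[-d\log b,d\log b]$. For
$b\ge n$, let $O_b$ be the Poisson random measure that lists the retained
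runs with head $b$, each together with the numbers $y+\zeta_k$ at its
points $k$. The value of $y$ itself is not listed. Let $O_-$ be the
Poisson random measure that lists $y$, the set $R\cap(-\infty,0]$ and the
marks $\zeta_k$ on that set. We will prove that
\begin{equation}\label{e:information}
\cI\bigl(O_-,(O_b)_{b\ge n}\bigr)
\le C\sum_{b\ge n}\frac{\vep(b)^2\log b}{b},
\end{equation}
and then that the runs which are not retained can be neglected.

Fix $b\ge n$. Let $\pi_1$ record $y$, all the points of $R'$ that precede
the first head in $[b,\infty)$, and their marks $\zeta_k$. Let $\pi_2$ be
the map defining $O_b$, and let $K_b$ be the corresponding operator. Both
image measures are $\sigma$-finite. Observe that
$O_-,O_n,\ldots,O_{b-1}$ are functions of $N_1$.

If $b$ is a head, then the last point $s$ recorded by $\pi_1$ satisfies
$s\le b/2$ and $s\notin(0,n)$. For such $s$, and conditionally on
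$s\in R$, let $w(s)$ be the probability that the next point of $R'$ equals
$b$. Let $r(s)$ be the probability that this next point is at least $b$,
in which case it is automatically a head. Finally, let
$\bar w=\sum_sw(s)=\mu_0(b\mbox{ is a head})$. With $j=b-s\ge b/2$, we
have
\begin{equation}\label{e:weights}
w(s)\le u(j),\qquad r(s)\ge Q(j),\qquad
\bar w\ge Q(\lceil b/2\rceil)\ge Q(j).
\end{equation}
For $z\in\bbr^L$, let $g_L(y,z)$ be the joint density of $L$ independent
normal random variables with mean $y$ and variance $1$, and put
\[
\bar g_L(z)=\alpha C_\alpha\int_{\Delta_b}g_L(y,z)e^{-\alpha y}\,dy.
\]
On the configurations with last point $s$, the measure $\nu_1$ is $r(s)$
times the product of the intensity of $y$ and the law of the marked
renewal set up to $s$, given $s\in R$. The measure $\nu_2$ is $\bar w$
times the law of a run with head $b$, whose listed numbers $z$ have the
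density $\bar g_L$ when the run has $L$ points. By the renewal property,
the joint image of $\nu$ has the density
\[
\frac{w(s)}{r(s)\bar w}\,\one_{\Delta_b}(y)\,
\frac{g_L(y,z)}{\bar g_L(z)}
\]
with respect to $\nu_1\times\nu_2$. Consequently,
\begin{equation}\label{e:HS}
\|K_b\|_\HS^2=E\Lambda(L_b)\sum_s\frac{w(s)^2}{r(s)\bar w},\qquad
\Lambda(L)=\alpha C_\alpha\int_{\Delta_b}e^{-\alpha y}
\int_{\bbr^L}\frac{g_L(y,z)^2}{\bar g_L(z)}\,dz\,dy.
\end{equation}

To estimate $\Lambda(L)$, choose for each $y\in\Delta_b$ an interval
$J_y\subset\Delta_b$ of length $L^{-1/2}$ that contains $y$. Restricting
the integral that defines $\bar g_L$ to $J_y$ and applying Jensen's
inequality, we get
\[
\frac{\alpha C_\alpha e^{-\alpha y}}{\bar g_L(z)}
\le e^\alpha L\int_{J_y}\frac{dy'}{g_L(y',z)}.
\]
For $y'\in J_y$ we have
$\int g_L(y,z)^2/g_L(y',z)\,dz=e^{L(y-y')^2}\le e$. It follows that
$\Lambda(L)\le C\sqrt L\log b$, and \eqref{e:run} gives
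$E\Lambda(L_b)\le C\log b/Q(b)$. By \eqref{e:H}, $Q(b)\ge Q(j)/2$ for
$j\ge b/2$. Combining this with \eqref{e:weights}, \eqref{e:HS} and
Proposition~\ref{p:renewal}, we arrive at
\[
\|K_b\|_\HS^2\le C\log b\sum_{j\ge b/2}\frac{u(j)^2}{Q(j)^3}
\le C\log b\sum_{j\ge b/2}\frac{\vep(j)^2}{j^2}
\le C\,\frac{\vep(b)^2\log b}{b}.
\]
The constant does not depend on $b$ or $n$, so the right-hand side is less
than $1/2$ when $n$ is large. The chain rule for mutual information and
Proposition~\ref{p:fock}(b) now give
\[
\cI\bigl(O_-,(O_b)_{b\ge n}\bigr)
\le\sum_{b\ge n}\cI\bigl((O_-,O_n,\ldots,O_{b-1}),O_b\bigr)
\le2\sum_{b\ge n}\|K_b\|_\HS^2,
\]
which proves \eqref{e:information}.

For $k\ge n$, let $\bar V_k\le V_k$ be the contribution of the retained
runs to $V_k$, and set $\bar X_k=\bar V_k^{1/2}G_k$. The sequence
$(V_k,\,k\le0)$ is a function of $O_-$, and $(\bar V_k,\,k\ge n)$ is a
function of $(O_b)_{b\ge n}$. Since the $G_k$ are independent of each
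other and of $N$, Pinsker's inequality and \eqref{e:information} yield
\begin{equation}\label{e:beta.bar}
\beta\bigl((X_k,\,k\le0),(\bar X_k,\,k\ge n)\bigr)
\le C\biggl(\sum_{b\ge n}\frac{\vep(b)^2\log b}{b}\biggr)^{1/2}.
\end{equation}

Let $\delta_n$ be the total variation distance between the joint law in
\eqref{e:beta.bar} and the same law with $X_k$ in place of $\bar X_k$. For
$0<t\le1$, the standard normal density dominates $t$ times the centered
normal density with variance $t^2$. Thus the distance between the centered
normal laws with variances $V_k$ and $\bar V_k$ is at most
$1-\bar V_k/V_k$. Conditioning on $N$, we obtain
\[
\delta_n\le E\min\Bigl(1,\sum_{k\ge n}\frac{V_k-\bar V_k}{V_k}\Bigr).
\]
The probability that, for some $b\ge n$, a run with head $b$ has $|v|>b^d$
is at most $C\sum_{b\ge n}b^{-d\alpha}$. For the runs with $|v|<b^{-d}$ we
use the Mecke formula, together with the fact that adding a point to $N$
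can only increase $V_k$. Their expected contribution to the sum is at most
\[
C\,EV_0^{-1}\,Ee^{2\zeta_0}\sum_{b\ge n}EL_b
\int_0^{b^{-d}}v^{1-\alpha}\,dv
\le C\sum_{b\ge n}Q(b)^{-2}b^{-d(2-\alpha)}.
\]
By \eqref{e:H}, $Q(b)^{-2}\le b$, so the choice of $d$ gives
$\delta_n\le C/n$.

Finally, $\beta(n)$ exceeds the left-hand side of \eqref{e:beta.bar} by at
most $2\delta_n$. Since $\vep(b)\ge\vep(1)/b$, this error is bounded by a
multiple of the right-hand side of \eqref{e:beta.bar}. The proof is
complete.
\end{proof}

\begin{remark}\label{rk:sharp}
Consider rates $0<\vep(n)\le1$ with the two monotonicity properties in
\eqref{e:rate}. Theorems~\ref{t:dissipative} and~\ref{t:examples}(a) show
that the bound $a(n)\le\vep(n)$ forces a stationary \SaS\ sequence to be a
mixed moving average if and only if $\sum\vep(n)/n<\infty$. The same is
true of the bound $\rho(n)\le\vep(n)$. For example, the rate
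$(\log n)^{-1-\delta}$ excludes long memory for every $\delta>0$, whereas
the rate $(\log n)^{-1}$ does not.

For absolute regularity a gap remains. The condition
$\sum\beta(n)/n<\infty$ forces dissipativity, and the rate
$(\log\log n)^{-1/2}$ does not. We have not located the threshold between
the two.
\end{remark}

Our last result treats the best known family of long memory stable
sequences. Take $W_n\equiv1$ in \eqref{e:model}, and allow an arbitrary
law of $\tau$. If $\tau$ is the return time of an irreducible recurrent
Markov chain to a fixed state, then $R$ is the set of visits to that state
under the stationary path measure. We then recover a process of the type
considered in \cite{rosinski:samorodnitsky}.

\begin{theorem}\label{t:markov}
For the process \eqref{e:model} with $W_n\equiv1$, the following are
equivalent.

\textup{(i)} $\BX$ is strongly mixing.

\textup{(ii)} $\BX$ is $\rho$-mixing.

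\textup{(iii)} The tail $Q(n)=P(\tau\ge n)$ is slowly varying.
\end{theorem}

\begin{proof}
Clearly, (ii) implies (i). Decomposing according to the first point of $R$
in $[1,n]$, we see that $b_n^\alpha=\sum_{k=1}^nQ(k)$. Under (i), this sum
is regularly varying with index $1$ by Theorem~\ref{t:maxima}. Then (iii)
follows from the monotone density theorem; see Bingham \textit{et al}.\
\cite{bingham}.

Assume (iii). Define $\pi_1$ and $\pi_2$ as in the proof of
Theorem~\ref{t:examples}(a), using now the half-lines $(-\infty,-n]$ and
$[n,\infty)$. Let $-A$ and $B$ be the points of $R$ in these half-lines
that are closest to the origin, and put
\[
\eta_n=\sup_{b\ge n}\mu_0(A\le b\mid B=b).
\]
The conditional law of $A$ given $\pi_2$ depends only on $B$. Hence the
Cauchy--Schwarz inequality bounds the contribution of $\{A\le B\}$ to
$\langle\varphi,K\psi\rangle$ by $\eta_n^{1/2}\|\varphi\|\,\|\psi\|$.
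Since $\mu_0$ is invariant under reflection, the same bound holds on
$\{B\le A\}$. Therefore $\rho(2n)\le2\eta_n^{1/2}$, and it remains to show
that $\eta_n\to0$.

Given $B=b$, read the gaps of $R$ from $b$ to the left. They are
independent, and the first one, $\tau'$, is conditioned to exceed $b-n$.
The event $\{A\le b\}$ means that $R$ meets $[-b,-n]$. If $b\ge2n$, this
requires $\tau'\le2b$, which has the probability $1-Q(2b+1)/Q(b-n+1)$. By
slow variation and monotonicity, this tends to zero uniformly in $b\ge2n$.

If $n\le b<2n$, there are two possibilities. The first is that
$b<\tau'\le2b$. Its probability is at most $1-Q(2b+1)/Q(b+1)$, which again
tends to zero uniformly. The second is that $b-\tau'\in[0,n)$ and some
partial sum of the subsequent gaps lies in $[n,3n]$. Among those
subsequent gaps, the ones preceding the first gap larger than $3n$ must
then add up to at least $n$. By Wald's identity and Markov's inequality,
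the probability of this is at most
\[
\frac{E(\tau\one_{\{\tau\le3n\}})}{nQ(3n+1)}
=\frac{1}{nQ(3n+1)}\sum_{k=1}^{3n}Q(k)-3,
\]
which tends to zero by Karamata's theorem.
\end{proof}

For instance, the return time of the simple random walk on $\bbz^2$
satisfies $Q(n)\sim\pi/\log n$; see Dvoretzky and Erd\H{o}s
\cite{dvoretzky:erdos}. The associated stable sequence is, therefore,
$\rho$-mixing, although its flow is conservative and its maxima grow only
like $(n/\log n)^{1/\alpha}$. For the simple random walk on $\bbz$, the
tail $Q(n)$ is of the order $n^{-1/2}$, and the associated sequence is not
strongly mixing.

\begin{thebibliography}{99}

\bibitem{bingham}
Bingham, N.H., Goldie, C.M. and Teugels, J.L. (1987).
\textit{Regular Variation}. Cambridge: Cambridge Univ. Press.

\bibitem{bradley}
Bradley, R.C. (2005). Basic properties of strong mixing conditions. A
survey and some open questions. \textit{Probab. Surv.} \textbf{2} 107--144.

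\bibitem{chang:chen}
Chang, Y. and Chen, Q. (2024). On the maximal correlation of some
stochastic processes. Preprint.

\bibitem{denzel:obrien}
Denzel, G.E. and O'Brien, G.L. (1975). Limit theorems for extreme values
of chain-dependent processes. \textit{Ann. Probab.} \textbf{3} 773--779.

\bibitem{dombry:eyiminko}
Dombry, C. and Eyi-Minko, F. (2012). Strong mixing properties of
max-infinitely divisible random fields. \textit{Stochastic Process. Appl.}
\textbf{122} 3790--3811.

\bibitem{dombry:kabluchko}
Dombry, C. and Kabluchko, Z. (2017). Ergodic decompositions of stationary
max-stable processes in terms of their spectral functions.
\textit{Stochastic Process. Appl.} \textbf{127} 1763--1784.

\bibitem{dvoretzky:erdos}
Dvoretzky, A. and Erd\H{o}s, P. (1951). Some problems on random walk in
space. In \textit{Proc. Second Berkeley Symp. Math. Statist. Probab.}
353--367. Berkeley: Univ. California Press.

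\bibitem{gross}
Gross, A. (1994). Some mixing conditions for stationary symmetric stable
stochastic processes. \textit{Stochastic Process. Appl.} \textbf{51}
277--295.

\bibitem{gross:robertson}
Gross, A. and Robertson, J.B. (1993). Ergodic properties of random
measures on stationary sequences of sets. \textit{Stochastic Process.
Appl.} \textbf{46} 249--265.

\bibitem{helson:sarason}
Helson, H. and Sarason, D. (1967). Past and future. \textit{Math. Scand.}
\textbf{21} 5--16.

\bibitem{ibragimov:rozanov}
Ibragimov, I.A. and Rozanov, Yu.A. (1978). \textit{Gaussian Random
Processes}. New York: Springer.

\bibitem{kolmogorov:rozanov}
Kolmogorov, A.N. and Rozanov, Yu.A. (1960). On strong mixing conditions
for stationary Gaussian processes. \textit{Theory Probab. Appl.}
\textbf{5} 204--208.

\bibitem{last:penrose}
Last, G. and Penrose, M.D. (2011). Poisson process Fock space
representation, chaos expansion and covariance inequalities.
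\textit{Probab. Theory Related Fields} \textbf{150} 663--690.

\bibitem{loynes}
Loynes, R.M. (1965). Extreme values in uniformly mixing stationary
stochastic processes. \textit{Ann. Math. Statist.} \textbf{36} 993--999.

\bibitem{maruyama}
Maruyama, G. (1970). Infinitely divisible processes. \textit{Theory
Probab. Appl.} \textbf{15} 1--22.

\bibitem{owada:samorodnitsky}
Owada, T. and Samorodnitsky, G. (2015). Maxima of long memory stationary
symmetric $\alpha$-stable processes, and self-similar processes with
stationary max-increments. \textit{Bernoulli} \textbf{21} 1575--1599.

\bibitem{rosenblatt}
Rosenblatt, M. (1956). A central limit theorem and a strong mixing
condition. \textit{Proc. Natl. Acad. Sci. USA} \textbf{42} 43--47.

\bibitem{rosinski}
Rosi\'nski, J. (1995). On the structure of stationary stable processes.
\textit{Ann. Probab.} \textbf{23} 1163--1187.

\bibitem{rosinski:samorodnitsky}
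Rosi\'nski, J. and Samorodnitsky, G. (1996). Classes of mixing stable
processes. \textit{Bernoulli} \textbf{2} 365--377.

\bibitem{samorodnitsky:2004}
Samorodnitsky, G. (2004). Extreme value theory, ergodic theory and the
boundary between short memory and long memory for stationary stable
processes. \textit{Ann. Probab.} \textbf{32} 1438--1468.

\bibitem{samorodnitsky:2006}
Samorodnitsky, G. (2006). Long range dependence. \textit{Found. Trends
Stoch. Syst.} \textbf{1} 163--257.

\bibitem{samorodnitsky:taqqu}
Samorodnitsky, G. and Taqqu, M.S. (1994). \textit{Stable Non-Gaussian
Random Processes}. New York: Chapman and Hall.

\bibitem{surgailis}
Surgailis, D., Rosi\'nski, J., Mandrekar, V. and Cambanis, S. (1993).
Stable mixed moving averages. \textit{Probab. Theory Related Fields}
\textbf{97} 543--558.

\bibitem{whitt}
Whitt, W. (2002). \textit{Stochastic-Process Limits}. New York: Springer.

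\end{thebibliography}

\end{document}
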